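\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exem}[lemm]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title{Stably rational function fields without smooth models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a function field which has a smooth proper model after some variables are adjoined, we ask whether it has one already.

We show that the answer is negative over every imperfect field of odd characteristic, even for stably rational fields. In characteristic $3$ this happens in the least possible dimension. If $a$ is not a square and $b$ is not a cube, the surface $y^2-az^2=x^3+b$ is birational to no smooth proper surface, although its product with the plane is rational.

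The same surface is a counterexample to Zariski's cancellation problem over a field with absolute Galois group $\hat{\Z}$. Over a perfect field with this Galois group, no such surface exists.
\end{abstract}

\section{Introduction}
\subsection{The question and the results}
Throughout, $k$ is a field and $k^s$ is a separable closure of $k$. A \emph{function field} $\K$ over $k$ is the field of rational functions of a geometrically integral variety over $k$, and any variety with function field $\K$ is a \emph{model} of $\K$. A model is \emph{regular} if its local rings are regular, and \emph{smooth} if it remains regular over the algebraic closure. The two notions differ when $k$ is imperfect.

We compare the following properties of a function field.
\begin{center}
\begin{tabular}{rl}
$(R)$ & $\K$ is \emph{rational}, i.e.\ purely transcendental over $k$.\\
$(SR)$ & $\K$ is \emph{stably rational}, i.e.\ $\K(t_1,\dots,t_n)$ is rational for some $n$.\\
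$(Sm)$ & $\K$ has a smooth proper model.
\end{tabular}
\end{center}

Clearly $(R)$ implies the other two. Zariski asked whether $(SR)$ implies $(R)$, and this was disproved in \cite{BCTSS}. Our question is whether $(SR)$ implies at least $(Sm)$, and more generally whether $(Sm)$ passes from $\K(t)$ to $\K$.

Over a perfect field, resolution of singularities predicts that every function field satisfies $(Sm)$. Over an imperfect field, $(Sm)$ already fails for some curves. These are not stably rational, since $(SR)\Rightarrow(R)$ in dimension one by L\"uroth's theorem. The first possible counterexample to $(SR)\Rightarrow(Sm)$ is thus a surface, and there is one.

\begin{theo}\label{Thm:Surface}
Let $k$ be a field of characteristic $3$, let $a\in k$ be a non-square and let $b\in k$ be a non-cube. Let $\K$ be the function field of the surface
\[y^2-az^2=x^3+b.\]
Then $\K(t_1,t_2)$ is rational over $k$, and $\K$ has no smooth proper model. In particular $\K$ is not rational.
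\end{theo}

One may take $k=\mathbb{F}_3(t)$ or $k=\overline{\mathbb{F}}_3((t))$, and $a=b=t$. The surface becomes rational over $k(\sqrt a)$. In dimension four we obtain examples in all odd characteristics, which moreover persist over the separable closure.

\begin{theo}\label{Thm:Fourfold}
Let $k$ be any imperfect field of odd characteristic. There is a function field $\K$ of transcendence degree $4$ over $k$ such that:
\begin{itemize}
\item $\K(t_1,t_2,t_3)$ is rational over $k$;
\item $\K$ has no smooth proper model, and acquires none over any separable algebraic extension of $k$.
\end{itemize}
Consequently, there is a function field $\K'$ over $k$ such that $\K'(t)$ satisfies $(Sm)$ and $\K'$ does not.
\end{theo}

Section~\ref{Sec:Other} shows that the singularity responsible for Theorem~\ref{Thm:Surface} cannot be removed by adding variables when it occurs on a conic bundle over a curve of positive genus. It also lists the cases that we do not settle.

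\subsection{Relation with Zariski's problem}
The stably rational, non-rational surfaces of \cite{BCTSS} and \cite{TZ} require a non-Abelian Galois extension of the ground field. In the other direction, Colliot-Th\'el\`ene \cite{CT} proved that a stably rational surface over a quasi-finite field is rational. Recall that a field is quasi-finite if it is perfect and has absolute Galois group $\hat\Z$. Theorem~\ref{Thm:Surface} shows that perfectness cannot be dropped from this statement.

\begin{theo}\label{Thm:Zariski}
There is a field with absolute Galois group $\hat\Z$ over which some function field of transcendence degree $2$ is stably rational and not rational.
\end{theo}

\subsection{The approach and a further result}
The stable rationality in Theorem~\ref{Thm:Surface} comes from an explicit change of variables (Section~\ref{Sec:Param}). To exclude smooth models, we show that every regular projective model dominates a conic bundle with fixed numerical invariants (Sections~\ref{Sec:Facts} to~\ref{Sec:Models}). These invariants are incompatible with Noether's formula.

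This part works in every odd characteristic. For a regular projective surface $Y$, write $\rho(Y)$ for the rank of $\Pic(Y_{k^s})$.

\begin{theo}\label{Thm:Noether}
Let $k$ have odd characteristic $p$, let $q>1$ be a power of $p$, and let $a\in k\setminus k^2$ and $b\in k\setminus k^p$. Every regular projective surface $Y$ birational to $y^2-az^2=x^q+b$ satisfies
\[(K_Y)^2+\rho(Y)\le 11-q.\]
In particular, no such $Y$ is smooth.
\end{theo}

Theorem~\ref{Thm:Fourfold} rests on a different obstruction. We produce a divisorial valuation whose ring is not smooth over $k$ and whose residue field is not ruled (Section~\ref{Sec:Fourfold}). On a smooth model, such a valuation can neither appear as a divisor nor be contracted.

\subsection{Comparison with earlier work}
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSS} studied the surfaces $y^2-\delta z^2=P(x)$, where $P$ is a \emph{separable} cubic of discriminant $\delta$. Shepherd-Barron \cite{SB} lowered the number of variables to be added from three to two. Tschinkel and Zhang \cite{TZ} recently determined all stably rational quartic del Pezzo surfaces in characteristic zero. All these surfaces have smooth projective models.

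Section~\ref{Sec:Param} is an inseparable version of the construction of \cite{BCTSS}, from which we take the idea of passing to a norm equation over the cubic extension. In our case the discriminant is zero, and no relation between $a$ and $b$ is needed. Theorem~\ref{Thm:Fourfold} uses the results of \cite{BCTSS} as an input, together with Abhyankar's theorem on exceptional divisors \cite{Abh}.

The method of Section~\ref{Sec:Models} is the Noether--Fano method, as Iskovskikh applied it to conic bundles over perfect fields (see \cite{Isk}). Bernasconi, Fanelli, Schneider and Zimmermann \cite{BFSZ} extended the Sarkisov program to regular surfaces over arbitrary fields and applied it to rationality. We need only a small part of that theory, and give a direct proof of it. We know of no earlier example of a stably rational field without a smooth proper model.

\section{A parametrisation in characteristic $3$}\label{Sec:Param}
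In this section $k,a,b,\K$ are as in Theorem~\ref{Thm:Surface}, and $\M=\K(u,v)$ for two variables $u,v$. Choose $\alpha,\theta$ with $\alpha^2=a$ and $\theta^3=b$. The surface is geometrically integral, so $\M(\alpha,\theta)$ has degree $6$ over $\M$. Denote by $\xi\mapsto\bar\xi$ the automorphism which fixes $\M(\theta)$ and sends $\alpha$ to $-\alpha$, and put $N(\xi)=\xi\bar\xi$.

Let $\eta=y+\alpha z$ and $\zeta=u+\alpha v$. The equation of the surface reads $N(\eta)=(x+\theta)^3$. Hence the element
\begin{equation}\label{eq:xi}
\xi=\frac{\eta}{x+\theta}\cdot\frac{\zeta+\theta}{\bar\zeta+\theta}
\qquad\text{satisfies}\qquad N(\xi)=x+\theta .
\end{equation}
Write $\xi=\xi_0+\xi_1\theta+\xi_2\theta^2$ and $\xi_i=r_i+\alpha s_i$, with $r_i,s_i\in\M$.

\begin{lemm}\label{Lem:Det}
The determinant $r_1s_2-r_2s_1$ is not zero.
\end{lemm}
\begin{proof}
We have $\xi=\lambda\xi'$, where
\[\lambda=\frac{\eta}{(x^3+b)(\bar\zeta^3+b)}\in\M(\alpha)^*,\qquad
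\xi'=(\zeta+\theta)(\bar\zeta+\theta)^2(x+\theta)^2 .\]
The determinant attached to $\xi$ is $N(\lambda)$ times the one attached to $\xi'$. The latter is a polynomial over $k$ in the algebraically independent elements $x,u,v$. At $(x,u,v)=(0,0,1)$ we find
\[\xi'=(\theta^2-a)(\theta-\alpha)\theta^2=-ab-b\alpha\,\theta+(b+a\alpha)\,\theta^2,\]
so this polynomial takes the value $b^2\neq0$.
\end{proof}

\begin{prop}\label{Prp:Param}
We have $\M=k(r_1,s_1,r_2,s_2)$. In particular, $\M$ is rational over $k$.
\end{prop}
\begin{proof}
Put $\E=k(r_1,s_1,r_2,s_2)$. The coefficients of $\theta$ and $\theta^2$ in $N(\xi)=x+\theta$ give
\[2(r_0r_1-as_0s_1)=1-bN(\xi_2),\qquad 2(r_0r_2-as_0s_2)=-N(\xi_1).\]
This is a linear system in $r_0,s_0$ with coefficients in $\E$, and it is invertible by Lemma~\ref{Lem:Det}. Thus $r_0,s_0\in\E$. Since $x$ is the constant coefficient of $N(\xi)$, we also get $x\in\E$.

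It follows that $(x+\theta)\xi=\omega_0+\omega_1\theta+\omega_2\theta^2$ with $\omega_i\in\E(\alpha)$. By \eqref{eq:xi}, the product of this element with $\bar\zeta+\theta$ is $\eta(\zeta+\theta)$. Comparing coefficients gives
\[\omega_2\bar\zeta+\omega_1=0,\qquad \omega_1\bar\zeta+\omega_0=\eta,\qquad \omega_0\bar\zeta+b\omega_2=\eta\zeta .\]
If $\omega_2$ were zero, these equations would give successively $\omega_1=0$, $\omega_0=\eta$ and $\bar\zeta=\zeta$, which is false. The first two equations therefore show that $\bar\zeta$ and $\eta$ lie in $\E(\alpha)$. So $u,v,y,z\in\E$, and $\E=\M$.

As $\M$ has transcendence degree $4$, the four generators are algebraically independent.
\end{proof}

\section{Some facts about regular surfaces}\label{Sec:Facts}
In Sections~\ref{Sec:Facts} to~\ref{Sec:Models}, surfaces are regular, projective and geometrically integral over $k$, and curves are integral. The class of the dualising sheaf of $X$ is $K_X$. Euler characteristics and intersection numbers are computed over $k$, and $\deg P=[k(P):k]$ for a closed point $P$. We recall some standard facts, which do not require $k$ to be perfect (see \cite{Lip}, \cite[Chapter~9]{Liu} and \cite{Stacks}).

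\begin{enumerate}
\item[(a)] Serre duality and the Riemann--Roch formula hold in their usual form. Let $C\subset X$ be a curve, and put $\kappa=H^0(C,\OO_C)$ and $e=[\kappa:k]$. Then $e$ divides the degree of every line bundle on $C$ and of every closed point of $C$, and
\[C^2+K_X\cdot C=-2\chi(\OO_C)=2e\big(\dim_\kappa H^1(C,\OO_C)-1\big).\]
\item[(b)] The blow-up $X'\to X$ of a closed point $P$ is regular. Its exceptional curve $E$ is a projective line over $k(P)$, and
\[K_{X'}=K_X+E,\qquad E^2=K_{X'}\cdot E=-\deg P,\qquad \chi(\OO_{X'})=\chi(\OO_X).\]
The multiplicity of the strict transform of a curve $C$ at a point of $E$ is at most the multiplicity of $C$ at $P$.
\item[(c)] Conversely, a curve isomorphic to $\PP^1_\kappa$ with normal bundle $\OO(-1)$ is the exceptional curve of such a blow-up, with $k(P)=\kappa$.
\item[(d)] A birational morphism of surfaces is a composition of blow-ups of closed points. It factors through the blow-up of any point where its inverse is undefined. Two birational surfaces are dominated by a third.
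\end{enumerate}

For the surfaces considered below, $\rho(X)$ is finite. We put
\[n(X)=(K_X)^2+\rho(X).\]

\begin{lemm}\label{Lem:n}
\begin{enumerate}
\item If $Y\to X$ is a birational morphism, then $n(Y)\le n(X)$.
\item If $Y$ is smooth and geometrically rational, then $n(Y)=10$.
\end{enumerate}
\end{lemm}
\begin{proof}
Blowing up $P$ lowers $K^2$ by $\deg P$. It raises $\rho$ by the number of points of $X_{k^s}$ above $P$, which is the separable degree of $k(P)/k$. This gives the first assertion.

The extension $\bar k/k^s$ is purely inseparable, so every divisor on $Y_{\bar k}$ has a multiple defined over $k^s$. The injection $\Pic(Y_{k^s})\to\Pic(Y_{\bar k})$ therefore preserves the rank. The second assertion is now Noether's formula for the smooth rational surface $Y_{\bar k}$.
\end{proof}

\section{The conic bundle $S_q$}\label{Sec:Sq}
Let $k,q,a,b$ be as in Theorem~\ref{Thm:Noether}, and let $\K_q$ be the function field of $y^2-az^2=x^q+b$. Put $h=(q+1)/2$. We define $\pi:S_q\to\PP^1$ by gluing the two hypersurfaces
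\[y^2-az^2=(x^q+b)w^2,\qquad y'^2-az'^2=x'(1+bx'^q)w^2\]
of $\mathbb{A}^1\times\PP^2$ along $x'=1/x$, $y'=y/x^h$, $z'=z/x^h$. Let $F=\pi^*\OO(1)$.

\begin{lemm}\label{Lem:Sq}
The surface $S=S_q$ is a regular projective model of $\K_q$, and
\[\chi(\OO_S)=1,\quad \Pic(S)=\Z K_S\oplus\Z F,\quad K_S\cdot F=-2,\quad (K_S)^2=7-q,\quad \rho(S)=4.\]
\end{lemm}
\begin{proof}
The polynomial $x^q+b$ is irreducible, even over $k^s$. So $\pi$ has two degenerate fibres, over the closed points $x^q+b=0$ and $x'=0$. It is smooth except at the point $y=z=0$, respectively $y'=z'=0$, of these fibres. At each of these two points, the right-hand side of the equation is a uniformiser of the base. Hence $S$ is regular. The fibres are plane conics, so $\chi(\OO_S)=1$ and $K_S\cdot F=-2$.

The two special points of the base have odd degree, so $a$ is not a square in their residue fields. All fibres are therefore integral. A non-zero value of $y^2-az^2$ on $k(x)$ has even valuation at infinity, whereas $x^q+b$ has odd valuation there. The generic fibre is thus a conic without rational point, and its Picard group is generated by its canonical class. This gives $\Pic(S)=\Z K_S\oplus\Z F$. Over $k^s$, each of the two degenerate fibres has two irreducible components, whence $\rho(S)=4$.

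Let $H$ be the divisor $w=0$, so that $H\cdot F=2$. In the affine coordinates $w=1$ we have
\[\frac{dx\wedge dz}{y}=-\frac{1}{x'^2}\,\frac{dx'\wedge dz'}{y'}.\]
The forms $dx\wedge dz/y$ and $dx'\wedge dz'/y'$ generate the dualising sheaf on the affine parts of the two charts, and have a simple pole along $H$. Thus $K_S=-H-2F$. The divisor $z=0$ has class $H+hF$ and does not meet $H$, so $H^2=-2h$. We obtain $(K_S)^2=8-2h=7-q$.
\end{proof}

\section{The regular models of $\K_q$}\label{Sec:Models}
We keep the notation of Section~\ref{Sec:Sq} and put $d=7-q$. Note that $d$ is even and $d\le4$.

\begin{defi}
Let $\CC$ be the class of pairs $(X,F)$, where $X$ is a regular projective model of $\K_q$ and $F$ is the pull-back of $\OO(1)$ by a morphism $X\to\PP^1$, such that
\[\chi(\OO_X)=1,\quad \Pic(X)=\Z K_X\oplus\Z F,\quad K_X\cdot F=-2,\quad (K_X)^2=d,\quad\rho(X)=4 .\]
A curve $C\subset X$ has \emph{type} $(\mu,\nu)$ if its class is $-\mu K_X+\nu F$.
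\end{defi}

By Lemma~\ref{Lem:Sq}, the class $\CC$ contains $(S_q,F)$. On a member of $\CC$ all intersection numbers are even. A curve of type $(\mu,\nu)$ satisfies
\begin{equation}\label{eq:type}
C\cdot F=2\mu\ge0,\qquad K_X\cdot C=-\mu d-2\nu,\qquad C^2=\mu^2d+4\mu\nu .
\end{equation}

\begin{lemm}\label{Lem:NoExc}
If $(X,F)\in\CC$, no curve $C\subset X$ satisfies both $C^2<0$ and $K_X\cdot C<0$.
\end{lemm}
\begin{proof}
For such a curve, fact (a) gives $C^2=K_X\cdot C=-e$. By \eqref{eq:type} we have $C^2+2\mu\,K_X\cdot C=-\mu^2d$, that is
\[\mu^2d=(2\mu+1)e.\]
So $\mu\ge1$ and $d\in\{2,4\}$. The odd number $2\mu+1\geq 3$ is prime to $\mu$ and must then divide $d$, which is absurd.
\end{proof}

There are two ways of passing from one member of $\CC$ to another.

\begin{lemm}[Elementary transformations]\label{Lem:Elem}
Let $(X,F)\in\CC$ and let $\Gamma\subset X$ be a curve with $\Gamma\cdot F=0$. Put $\kappa=H^0(\Gamma,\OO_\Gamma)$ and $e=[\kappa:k]$.
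\begin{enumerate}
\item The class of $\Gamma$ is $eF$.
\item Let $P$ be a regular point of $\Gamma$ of degree $e$. One can blow up $P$ and contract the strict transform of $\Gamma$, and the result is a pair $(X',F)\in\CC$.
\item If a curve $C\neq\Gamma$ has type $(\mu,\nu)$ and multiplicity $m$ at $P$, its transform on $X'$ has type $(\mu,\,\nu+(\mu-m)e)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The class of $\Gamma$ is $jF$ for some $j>0$, and fact (a) gives $\chi(\OO_\Gamma)=j$. Hence $H^1(\Gamma,\OO_\Gamma)=0$ and $j=e$.

The line bundle $\OO_\Gamma(P)$ has degree $1$ over $\kappa$ and two independent sections over $\kappa$. So $\Gamma\cong\PP^1_\kappa$. Let $E$ be the exceptional curve of the blow-up of $P$. The strict transform $\Gamma'=eF-E$ has self-intersection $-e$, and by fact (c) it can be contracted to a point of a regular surface $X'$. This point has residue field $\kappa$, as does $P$. Therefore $\chi$, $K^2$ and $\rho$ are the same for $X$ and $X'$. The morphism to $\PP^1$ descends to $X'$, and $K_{X'}\cdot F=-2$.

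The group $\Pic(X')$ is the quotient of $\Z K_X\oplus\Z F\oplus\Z E$ by the relation $E=eF$. In this quotient $K_{X'}=K_X+eF$, so $K_{X'}$ and $F$ form a basis. The transform of $C$ has class
\[-\mu K_X+\nu F-mE=-\mu K_{X'}+\big(\nu+(\mu-m)e\big)F.\qedhere\]
\end{proof}

\begin{lemm}[Change of fibration]\label{Lem:Switch}
Let $(X,F)\in\CC$. Suppose that $d>0$ and that $-K_X$ has positive degree on every curve. Then $(X,F')\in\CC$, where $F'=-\frac4dK_X-F$.
\end{lemm}
\begin{proof}
As $d\in\{2,4\}$, the class $F'$ is integral, and $K_X,F'$ form a basis of $\Pic(X)$. We compute $F'^2=0$ and $K_X\cdot F'=-2$. The class $K_X-F'$ has negative intersection with $-K_X$, so it is not effective. Riemann--Roch then gives $h^0(F')\ge2$.

The degree of $-K_X$ on any curve is even and positive, and its degree on $F'$ is $2$. So every member of $|F'|$ is integral. Two distinct members are thus disjoint, and they define the required morphism to $\PP^1$.
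\end{proof}

We now come to the main step.

\begin{prop}\label{Prp:Contract}
Let $W$ be a regular projective model of $\K_q$ which dominates a member of $\CC$. Let $E\subset W$ be a curve with $E^2<0$ and $K_W\cdot E<0$. Then there is a pair $(X,F)\in\CC$ dominated by $W$ such that $W\to X$ contracts $E$.
\end{prop}
\begin{proof}
Suppose the contrary. For each $(X,F)\in\CC$ dominated by $W$, the image of $E$ is then a curve $C$, of some type $(\mu,\nu)$. Factor $W\to X$ into blow-ups of points $P_i$. Let $E_i$ be the total transforms on $W$ of the exceptional curves, and let $m_i\ge0$ be the multiplicity at $P_i$ of the strict transform of $C$. Omitting pull-backs, we have
\[K_W=K_X+\sum E_i,\qquad E=C-\sum m_iE_i,\qquad E\cdot E_i=m_i\deg P_i .\]
In particular
\begin{equation}\label{eq:neg}
K_X\cdot C+\sum m_i\deg P_i=K_W\cdot E<0 .
\end{equation}
So $K_X\cdot C<0$, that is $2\nu>-\mu d$. We may therefore choose $(X,F)$ so that $\mu$ is minimal, and then so that $\nu$ is minimal. We distinguish three cases.

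\emph{Case a: $\mu=0$.} By Lemma~\ref{Lem:Elem}, $C$ has class $eF$, where $e=h^0(\OO_C)$. Since $C^2=0>E^2$, the inverse of $W\to X$ is undefined at some point $P\in C$. If $m$ is the multiplicity of $C$ at $P$, then \eqref{eq:neg} gives $m\deg P<2e$. As $e$ divides $\deg P$, we get $m=1$ and $\deg P=e$. The elementary transformation at $P$ yields a member of $\CC$ which is dominated by $W$, by fact (d), and on which $E$ is contracted. This contradicts our assumption.

\emph{Case b: $\mu>0$ and some $m_i$ exceeds $\mu$.} Multiplicities do not increase under blow-up. So there is a point $P$ of $X$ itself, blown up by $W\to X$, at which $C$ has multiplicity $m>\mu$. Let $\Gamma$ be a component through $P$ of a fibre of $X\to\PP^1$. It has class $eF$, where $e=h^0(\OO_\Gamma)$, and it differs from $C$. Hence
\[2\mu e=C\cdot\Gamma\ge m\cdot\mathrm{mult}_P(\Gamma)\cdot\deg P .\]
It follows that $P$ is a regular point of $\Gamma$ of degree $e$. The elementary transformation at $P$ yields a member of $\CC$ dominated by $W$, with the same $\mu$ and a smaller $\nu$ (Lemma~\ref{Lem:Elem}). This contradicts the choice of $(X,F)$.

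\emph{Case c: $\mu>0$ and $m_i\le\mu$ for all $i$.} Intersect the equality
\[\mu K_W+E=\nu F+\sum(\mu-m_i)E_i\]
with $E$. The left-hand side gives a negative number, and the right-hand side gives at least $2\mu\nu$. So $\nu<0$.

Since $K_X\cdot C<0$, Lemma~\ref{Lem:NoExc} gives $C^2\ge0$. Thus $C$ is nef, and $d>0$ by \eqref{eq:type}. The class $-\mu K_X=C-\nu F$ has positive degree on every curve: $F$ is positive on the curves not contained in a fibre, and $C$ is positive on the others, whose classes are multiples of $F$. Lemma~\ref{Lem:Switch} gives $(X,F')\in\CC$, and
\[C=-\Big(\mu+\frac{4\nu}{d}\Big)K_X-\nu F' .\]
This contradicts the minimality of $\mu$.
\end{proof}

\begin{coro}\label{Cor:Dominate}
Every regular projective model $Y$ of $\K_q$ dominates a member of $\CC$.
\end{coro}
\begin{proof}
By fact (d), there is a sequence of blow-ups $W_0\to W_1\to\dots\to W_l=Y$ such that $W_0$ dominates $S_q$. Suppose that $W_j$ dominates a member of $\CC$. By Proposition~\ref{Prp:Contract}, we may choose this member $X$ so that $W_j\to X$ contracts the exceptional curve of $W_j\to W_{j+1}$. Then $W_j\to X$ factors through $W_{j+1}$. The result follows by induction on $j$.
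\end{proof}

\section{A fourfold with a non-ruled, non-smooth divisor}\label{Sec:Fourfold}
In this section $k$ is an imperfect field of odd characteristic $p$, and $\Omega$ is an algebraic closure of $k$. For a separable irreducible cubic $P$ over a field $\F$, of discriminant $\delta$, we denote by $V_P$ the surface $y^2-\delta z^2=P(x)$ over $\F$. We use the following published results.

\begin{enumerate}
\item[(A)] If $\F$ has characteristic different from $2$, then $V_P\times\PP^3$ is rational over $\F$ \cite[Th\'eor\`eme~1]{BCTSS}.
\item[(B)] Over an algebraically closed field $\Omega$ of characteristic different from $2$, there is such a cubic $P_0$ over $\Omega(t)$ for which the field $\Omega(t)(V_{P_0})$ is not rational over $\Omega$. These are the non-rational threefolds of \cite{BCTSS}; see also \cite{MB}.
\item[(C)] Let $Y$ be a variety over a field. Let $\OO$ be a discrete valuation ring of its function field, containing the ground field, whose residue field $\D$ has transcendence degree $\dim Y-1$. If $\OO$ dominates a regular local ring of $Y$ of dimension at least $2$, then $\D=\E(u)$, where $\E$ contains the ground field and $u$ is transcendental over $\E$ (\cite{Abh}; see also \cite[VI.1.2]{Kol}).
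\item[(D)] A separably unirational surface over an algebraically closed field is rational \cite{Zar}. This applies in particular to stably rational surfaces.
\end{enumerate}

Take $P_0$ as in (B). If $c$ is its leading coefficient, replacing $P_0(x)$ by $c^2P_0(x/c)$ does not change the function field, so we may assume that $P_0$ is monic. After applying a power of the Frobenius automorphism of $\Omega$ to the constants, we may also assume that $P_0$ is defined over $k'(t)$, with $k'/k$ finite and separable.

Choose $b\in k\setminus k^p$ and put $L=k'(b^{1/p})\subset\Omega$. Since $k'/k$ is separable, $L=k(\lambda)$ for some $\lambda$. Let $g\in k[s]$ be the minimal polynomial of $\lambda$. The extension $L/k$ is not separable, so $g'=0$.

Now lift $P_0$ to a polynomial $P\in k(t)[s,x]$, monic of degree $3$ in $x$, which gives $P_0$ for $s=\lambda$. Let $\delta\in k(t)[s]$ be its discriminant in $x$. We consider the ring
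\begin{equation}\label{eq:R}
R=k(t)[s,w,x,y,z]\,\big/\,\big(g(s)-tw^2,\ \ y^2-\delta z^2-P\big).
\end{equation}

\begin{lemm}\label{Lem:FourSR}
The ring $R$ is a domain. Its fraction field $\K$ has transcendence degree $4$ over $k$, and $\K(t_1,t_2,t_3)$ is rational over $k$.
\end{lemm}
\begin{proof}
The ring $A=k(t)[s,w]/(g-tw^2)$ is a domain. Its fraction field is $\F=k(s,w)$, since $t=g/w^2$. We have $A/(w)=L(t)$, so $A_{(w)}$ is a discrete valuation ring. The monic cubic $P$ reduces modulo $w$ to $P_0$, which is separable and irreducible. Hence $P$ is separable and irreducible over $\F$.

The ring $R$ is free over $A[x,z]$, so it embeds in the coordinate ring of $V_P$ over $\F$. Thus $R$ is a domain and $\K=\F(V_P)$. We conclude by (A).
\end{proof}

Let $k_1\subset\Omega$ be a separable algebraic extension of $k$. Put $\K_1=\K\otimes_kk_1$ and $L_1=k_1(\lambda)$.

\begin{lemm}\label{Lem:Valuation}
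The field $\K_1$ has a discrete valuation ring $\OO$, essentially of finite type over $k_1$, such that:
\begin{enumerate}
\item its residue field is $\D=L_1(t)(V_{P_0})$;
\item $\OO$ is not a local ring of a smooth variety over $k_1$;
\item $\D$ is not of the form $\E(u)$ with $k_1\subset\E$ and $u$ transcendental over $\E$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $g_1$ be the minimal polynomial of $\lambda$ over $k_1$. The ring $L\otimes_kk_1$ is reduced, so $g/g_1$ is prime to $g_1$. The quotient of $R\otimes_kk_1$ by the ideal $(w,g_1)$ is the coordinate ring of $V_{P_0}$ over $L_1(t)$. This ideal is therefore prime, and we let $\OO$ be the corresponding localisation. In $\OO$ the element $g/g_1$ is a unit and $g=tw^2$, so $w$ generates the maximal ideal. Hence $\OO$ is a discrete valuation ring with residue field $\D$.

The module of differentials of $\OO$ over $k_1$ is generated by $dt,ds,dw,dx,dy,dz$, subject to the two relations obtained from \eqref{eq:R}. Since $g'=0$, the first relation is
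\[w^2\,dt+2tw\,dw=0,\]
which is trivial modulo $w$. The fibre of this module at the closed point thus has dimension at least $5$. For a local ring of a smooth fourfold it would have dimension $4$. This proves the second assertion.

Suppose finally that $\D=\E(u)$. The field $L_1$ is algebraic over $k_1$, so it lies in $\E$. The extension $\D/L_1$ is geometrically integral, hence so is $\E/L_1$. Putting $\E_\Omega=\E\otimes_{L_1}\Omega$, we obtain
\[\Omega(t)(V_{P_0})=\E_\Omega(u).\]
The left-hand side is stably rational over $\Omega$, by (A). So $\E_\Omega$ is stably rational of transcendence degree $2$, and is rational by (D). The left-hand side is then rational too, which contradicts (B).
\end{proof}

\section{Proofs of the theorems}
We can now deduce the four theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{Thm:Noether}]
By Corollary~\ref{Cor:Dominate}, the surface $Y$ dominates some $(X,F)\in\CC$. Lemma~\ref{Lem:n} gives
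\[n(Y)\le n(X)=(7-q)+4=11-q\le 8.\]
Over $k(\sqrt a)$, the function field is generated by $x$ and $y+\sqrt a\,z$, so $Y$ is geometrically rational. If $Y$ were smooth, Lemma~\ref{Lem:n} would give $n(Y)=10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Surface}]
The field $\K(t_1,t_2)$ is rational by Proposition~\ref{Prp:Param}. A smooth proper surface is projective, so Theorem~\ref{Thm:Noether} with $q=3$ shows that $\K$ has no smooth proper model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Zariski}]
Choose an element $\sigma$ of the absolute Galois group of $\mathbb{F}_3(t)$ which induces the Frobenius automorphism on $\overline{\mathbb{F}}_3$. The closed subgroup generated by $\sigma$ is isomorphic to $\hat\Z$; let $k$ be its fixed field. Since $\sigma$ moves $\sqrt{-1}$, the element $-1$ is not a square in $k$. Since $k$ is separable over $\mathbb{F}_3(t)$, the element $t$ is not a cube in $k$. Theorem~\ref{Thm:Surface} therefore applies to $y^2+z^2=x^3+t$.
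\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Fourfold}]
Take the field $\K$ of Lemma~\ref{Lem:FourSR}. Suppose that $\K_1=\K\otimes_kk_1$ has a smooth proper model $Y$, for some separable algebraic extension $k_1$ of $k$. By properness, the ring $\OO$ of Lemma~\ref{Lem:Valuation} dominates a local ring of $Y$, of positive dimension.

If this dimension is $1$, the two rings are equal, which contradicts the second assertion of Lemma~\ref{Lem:Valuation}. If it is at least $2$, then (C) contradicts the third assertion. So $Y$ does not exist.

For $\K'$, take the last of the fields $\K$, $\K(t_1)$, $\K(t_1,t_2)$ which has no smooth proper model.
\end{proof}

\section{Other base curves and other characteristics}\label{Sec:Other}
The surface $S_3$ fails to be smooth at a single point, namely the singular point of the fibre over $x^3+b=0$. One might expect that Theorem~\ref{Thm:Surface} reflects a local way of removing such a point after variables are added. The next result shows that this is not so: the rationality of the base is essential.

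\begin{prop}
Let $k$ have odd characteristic $p$, and let $a\in k$ and $b\in k\setminus k^p$. Let $B$ be a smooth projective geometrically integral curve of positive genus. Suppose that $f\in k(B)$ has a simple zero at a closed point $Q$ whose residue field contains $b^{1/p}$ but not $\sqrt a$. Let $\K$ be the function field of the conic $y^2-az^2=f$ over $k(B)$. Then $\K(t_1,\dots,t_n)$ has no smooth proper model over $k$, for any $n\geq 0$.
\end{prop}
\begin{proof}
Let $Y$ be such a model. As $B$ has positive genus, the rational map $Y\dashrightarrow B$ is a morphism. Its generic fibre is geometrically integral, so all its fibres are geometrically connected.

We claim that the fibre $Y_Q$ is a regular scheme. Otherwise $f\in\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of the local ring $A$ of some point of $Y$ above $Q$. Choose $c\in\OO_{B,Q}$ lifting $b^{1/p}$. Then $c^p-b$ is a multiple of $f$, so it lies in $\mathfrak m^2$. The local ring
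\[A\otimes_kk(b^{1/p})\cong A[T]/(T^p+c^p-b)\]
is then not regular, which contradicts the smoothness of $Y$.

The scheme $Y_Q$ stays regular and connected over the separable extension $k(Q)(\sqrt a)$. So $Y_Q$ is a prime divisor, along which $f$ has valuation $1$, and $a$ is not a square in its function field. The valuation of $y^2-az^2$ along $Y_Q$ is therefore even, a contradiction.
\end{proof}

\begin{exem}
With $k,a,b$ as in Theorem~\ref{Thm:Surface}, let $B$ be the curve of genus one $w^2=x^3+x^2+b$. The function $f=x^3+b$ has two simple zeros on $B$, each with residue field $k(b^{1/3})$. The pull-back of $S_3$ to $B$ thus has no smooth proper model, however many variables are added.
\end{exem}

Our arguments leave two cases undecided. They give no example in characteristic $2$, and none of dimension $2$ or $3$ in characteristic $p\ge5$. By Theorem~\ref{Thm:Noether}, the surface $y^2-az^2=x^p+b$ would be an example if it were stably rational, but we have proved stable rationality only for $p=3$.

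\begin{thebibliography}{BCTSS}
\bibitem[Abh]{Abh} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.
\bibitem[BCTSS]{BCTSS} A.~Beauville, J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. \textbf{121} (1985), 283--318.
\bibitem[BFSZ]{BFSZ} F.~Bernasconi, A.~Fanelli, J.~Schneider and S.~Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, preprint (2024).
\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Stably rational surfaces over a quasi-finite field}, Izv. Math. \textbf{83} (2019).
\bibitem[Isk]{Isk} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.
\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
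\bibitem[Lip]{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.
\bibitem[Liu]{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, S\'eminaire Bourbaki, expos\'e 643, Ast\'erisque \textbf{133--134} (1986).
\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{Stably rational irrational varieties}, The Fano Conference, Univ. Torino, 2004, 693--700.
\bibitem[St]{Stacks} \emph{The Stacks project}, chapter ``Resolution of Surfaces''.
\bibitem[TZ]{TZ} Yu.~Tschinkel and Zh.~Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.
\bibitem[Zar]{Zar} O.~Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. \textbf{2} (1958), 303--315.
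\end{thebibliography}
\end{document}
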